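# A short proof of the spin glass to paramagnetic transition in the spherical SK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnstone, Klochkov, Onatski and Pavlyshyn showed that, in the critical temperature window, the free energy of the spherical Sherrington–Kirkpatrick model fluctuates as the sum of independent Gaussian and Tracy–Widom variables. We give a short proof at full strength. Its only random matrix inputs are the edge limit of the Gaussian ensembles and the standard local semicircle law with rigidity. The central limit theorem for the log-determinant and the asymptotic independence are both proved here, by a single integration by parts. The same proof gives the triple point theorem and extends it from Gaussian to Wigner disorder.

## 1. Introduction

### 1.1 The theorem

Put $\alpha=2$ in the real case and $\alpha=1$ in the complex case. The *Gaussian ensemble* (GOE or GUE) is the self-adjoint $N\times N$ matrix with density proportional to $\exp(-\frac{N}{2\alpha}\operatorname{tr}W^2)$.

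In this paper a *Wigner matrix* is a self-adjoint matrix $W=(\xi_{ij}/\sqrt N)$ with the following properties.

- Its real coordinates $\xi_{ii}$, $\operatorname{Re}\xi_{ij}$, $\operatorname{Im}\xi_{ij}$ ($i<j$) are independent and centred.
- For each $p$, their $p$-th absolute moments are bounded by a constant $C_p$.
- The first three moments of each off-diagonal coordinate agree with those in the Gaussian ensemble.

These are the hypotheses of [JKOP]. The entries need not be identically distributed, and the diagonal may vanish.

Let $w$ be any deterministic unit vector, and let $du$ be the uniform probability measure on the unit sphere of $\mathbb R^N$ or $\mathbb C^N$. Set
$$Z(H)=\int e^{\frac{N\beta}{\alpha}u^*Hu}\,du,\qquad M=W+Jww^*,\qquad F_N=\frac{\alpha}{2N}\log Z(M).$$
Let $F(\beta)=\beta^2/4$ for $\beta\le1$, and $F(\beta)=\beta-\frac12\log\beta-\frac34$ for $\beta\ge1$.

**Theorem.** *Let $W$ be a Wigner matrix and $\beta=1+bN^{-1/3}\sqrt{\log N}$, with $b\in\mathbb R$ fixed. Write $b_+=\max(b,0)$.*

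*(a) If $J\in[0,1)$ is fixed, then*
$$\frac{N}{\sqrt{\frac{\alpha}{12}\log N}}\Big(F_N-F(\beta)+\frac{\log N}{12N}\Big)\ \Rightarrow\ \mathcal N(0,1)+\sqrt{\tfrac3\alpha}\;b_+\,\mathrm{TW}_{2/\alpha}.$$

*(b) If $J=1-\omega N^{-1/3}$ with $\omega\in\mathbb R$ fixed, then*
$$\frac{N}{\sqrt{\frac{\alpha}{12}\log N}}\Big(F_N-F(\beta)-\frac{\log N}{12N}\Big)\ \Rightarrow\ \mathcal N(0,1)+\sqrt{\tfrac3\alpha}\;b_+\,\mathrm{BV}_{2/\alpha}(\omega).$$

*Here TW and BV are the Tracy–Widom and Bloemendal–Virág laws, and the two summands in each limit are independent.*

### 1.2 Previous work

Baik and Lee [BL] found the fluctuations at fixed $\beta\neq1$ and conjectured the critical window. For the GOE with $J=0$, Landon [L] proved the case $b\le0$ and tightness for $b>0$, using results of Lambert and Paquette [LP]. Johnstone, Klochkov, Onatski and Pavlyshyn [JKOP] proved (a), and proved (b) for Gaussian $W$. To our knowledge theirs is the only proof of the full statement (a). The recent Ising analogue [CLSX] uses it as an input.

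The proof in [JKOP] has five parts.

1. It imports edge central limit theorems for the log-determinant from the companion paper [JKOP2].
2. It analyses a contour integral on three different contours, according to whether $b<0$, $b=0$ or $b>0$.
3. It obtains the required edge estimates from sharp GUE one-point bounds, a mesoscopic central limit theorem, counting estimates and a GOE–GUE coupling.
4. It proves independence through the decay of the top eigenvector of the tridiagonal model.
5. It passes to Wigner matrices by Green function comparison for three families of statistics, followed by eigenvalue sticking.

### 1.3 What is new

We replace these five parts by three short arguments.

**One integration by parts gives both the Gaussian limit and the independence (§2).** In the resulting Stein identity the log-determinant contributes order $\log N$, while the top eigenvalue contributes $O(1)$. The use of loop equations for central limit theorems goes back to Johansson [J]; see [LLW] for the Stein form. Lemma 1 is the Gaussian second-moment case of an argument of Bourgade, Mody and Pain [BMP], who also obtain the marginal central limit theorem.

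**The partition function is the density of a sum of independent gamma variables (§3).** Elementary bounds on this density replace steepest descent, and no eigenvalue gap estimate is needed. The Gaussian representation of spherical integrals is classical; see for example [GM].

**Lindeberg's method is applied once, to the free energy itself (§4).** This is standard for Ising spins [CH, C, CLSX], and it was combined with delocalization in [SS] to treat the leading order of spherical models. At our precision it requires a bound on the spins under the Gibbs measure with no $N^\varepsilon$ loss. Lemma 5, a deterministic inequality, supplies this bound.

The last step is uniform in $J$. It therefore gives (b) for Wigner matrices, including the original zero-diagonal model. This extension appears to be new.

### 1.4 Notation and inputs

For self-adjoint $H$, write $\lambda_1(H)\ge\lambda_2(H)\ge\cdots$ for the eigenvalues, $R_H(z)=(z-H)^{-1}$ and $g_H=N^{-1}\operatorname{tr}R_H$. We omit the subscript when $H=W$. By interlacing,
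$$|g_H(z)-g_{H'}(z)|\le \frac{\pi\,\operatorname{rank}(H-H')}{N|\operatorname{Im}z|}.\tag{1}$$

Let $\rho$ be the semicircle law, $q=\sqrt{z-2}\sqrt{z+2}$ and $m(z)=\int\frac{\rho(dx)}{z-x}=\frac{z-q}2$. Then
$$\frac1m=m+q=z-m,\qquad m'=-\frac mq,\qquad |q|^2\ge|\operatorname{Im}z|,$$
and near $z=2$,
$$m(z)=1-\sqrt{z-2}+O(|z-2|).\tag{2}$$

We use the following two published results. Results of both kinds are also used in [JKOP].

**(A) Gaussian edge limit** [BV, Theorem 1.5]. Let $W$ be Gaussian and $N^{1/3}(1-J)\to\omega\in(-\infty,\infty]$. For each fixed $k$, $N^{2/3}(\lambda_k(M)-2)$ converges in law. For $k=1$ the limit is $\mathrm{BV}_{2/\alpha}(\omega)$ if $\omega<\infty$, and $\mathrm{TW}_{2/\alpha}$ if $\omega=\infty$.

**(B) Local law and rigidity** ([HKR, Theorem 1.9 with $A=0$] and [BK, Theorem 2.9]). Let $W$ be a Wigner matrix and $\varepsilon,D>0$. Let $v,v'$ be deterministic unit vectors, $|z|\le3$ and $\eta=\operatorname{Im}z\ge N^{-1/2}$. For $N\ge N_0(\varepsilon,D,(C_p))$, with probability at least $1-N^{-D}$,
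$$|v^*(R(z)-m(z))v'|\le N^\varepsilon\Big(\sqrt{\frac{|\operatorname{Im}m|}{N\eta}}+\frac1{N\eta}\Big),\qquad \max_{k\le4}|\lambda_k(W)-2|\le N^{-2/3+\varepsilon}.$$

Throughout, $N$ is large, $\|\cdot\|_2$ is the $L^2$ norm over the disorder, and $\lesssim$ hides constants independent of $N$. We put $\kappa=0$ in case (a) and $\kappa=1$ in case (b), and
$$\tau=\sqrt{\tfrac\alpha3\log N},\qquad B=b\sqrt{\log N},\qquad x_j=N^{2/3}(\lambda_j(M)-2),\qquad \chi=x_1,$$
$$\eta_0=N^{-2/3},\qquad z_0=2+\mathrm i\eta_0,\qquad \ell_0=\log|\det(z_0-M)|-N/2 .$$

## 2. The log-determinant and the top eigenvalue

In §2 and §3 the matrix $W$ is Gaussian.

Let $(E_a)$ be an orthonormal basis of the real space of self-adjoint matrices, with inner product $\operatorname{tr}(HH')$. The coordinates of $W$ in this basis are independent $\mathcal N(0,\alpha/N)$ variables. Gaussian integration by parts gives, for bounded Lipschitz $\Phi=\Phi(W)$,
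$$\mathbb E[\Phi\operatorname{tr}(WR)]=\frac\alpha N\,\mathbb E\Big[\Phi\sum_a\operatorname{tr}(E_aRE_aR)+\operatorname{tr}(R\nabla\Phi)\Big].$$
The sum over $a$ does not depend on the basis. Evaluating it in a basis adapted to the eigenvectors of $W$ gives $\alpha^{-1}\big((\operatorname{tr}R)^2+(\alpha-1)\operatorname{tr}R^2\big)$. Also $\operatorname{tr}(WR)=N(zg-1)$. With
$$P=g^2-zg+1=(g-m)(g-1/m),$$
we obtain the loop equation
$$\mathbb E\big[\Phi\,\big(N^2P+(\alpha-1)\operatorname{tr}R^2\big)\big]+\alpha\,\mathbb E\operatorname{tr}(R\nabla\Phi)=0.\tag{3}$$

**Lemma 1.** *Fix $K>0$. If $\eta=\operatorname{Im}z>0$ and $|\operatorname{Re}z-2|\le K(\eta+\eta_0)$, then $\|g(z)-m(z)\|_2\le C_K/(N\eta)$.*

*Proof.* Let $\epsilon=1/(N\eta)$ and $V=2g-z$. Since $\operatorname{Im}g<0$, we have $\operatorname{tr}|R|^2=N|\operatorname{Im}g|/\eta\le N|V|/(2\eta)$. Take $\Phi=\bar P$ in (3), so that $\nabla\Phi=N^{-1}\bar V R(\bar z)^2$. Using $\|R\|\le1/\eta$, we get
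$$\mathbb E|P|^2\le\tfrac\epsilon2\,\mathbb E|PV|+\epsilon^2\,\mathbb E|V|^2 .$$
Hence $\|P\|_2\le2\epsilon\|V\|_2$. The identity $V^2=q^2+4P$ then gives $\|V\|_2^2\le|q|^2+8\epsilon\|V\|_2$, so
$$\|V\|_2\le|q|+8\epsilon,\qquad \|P\|_2\le2\epsilon(|q|+8\epsilon).$$

If $\eta\le\eta_0$, then $|q|\lesssim N^{-1/3}\le\epsilon$, and the claim follows from $g-m=(V+q)/2$.

If $\eta\ge\eta_0$, then $\epsilon\le\sqrt\eta\le|q|$. Moreover $\arg q$ lies between $\frac12\arg(z-2)$ and $\arg(z-2)$, so it stays away from $0$ and $\pi$. Thus $|g-1/m|\ge\operatorname{Im}(1/m)\ge\frac12\operatorname{Im}q\gtrsim|q|$, and $\|g-m\|_2\lesssim\|P\|_2/|q|\lesssim\epsilon$. ∎

**Proposition 2.** *Let $\chi_\infty$ be the limit in law of $\chi$ given by (A). Then*
$$\Big(\frac{\ell_0+(\frac{\alpha-1}6+\frac\kappa3)\log N}{\tau},\ \chi\Big)\Rightarrow(\mathcal N(0,1),\chi_\infty),$$
*with independent components.*

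*Proof.* Let $\Delta=N(g-m)$ and
$$X=\log|\det(z_0-W)|-N\!\int\!\log|z_0-x|\,\rho(dx)=-\operatorname{Re}\int_{z_0}^{2+\mathrm i\infty}\Delta(z)\,dz.\tag{4}$$
For fixed $N$ the last integral converges absolutely in $L^1$, because $|\Delta(z)|\le N(\|W\|+2)/(\operatorname{Im}z)^2$. From $\int\log(2-x)\rho(dx)=\frac12$ and (2), we have $X=\log|\det(z_0-W)|-N/2+O(1)$.

*Step 1: a Stein identity.* Let $\Phi=\phi(X,\chi)$, where $\phi$ is real and smooth, and $\phi$ and $\nabla\phi$ are $O(1)$. Since $N^2P=\Delta^2-Nq\Delta$ and $\operatorname{tr}R^2=-Nm'-\Delta'$, equation (3) reads
$$Nq\,\mathbb E[\Phi\Delta]=\mathbb E\big[\Phi\big(\Delta^2-(\alpha-1)(Nm'+\Delta')\big)\big]+\alpha\,\mathbb E\big[\partial_1\phi\operatorname{tr}(R\nabla X)+\partial_2\phi\operatorname{tr}(R\nabla\chi)\big].\tag{5}$$
Here $\nabla X=-\frac12(R(z_0)+R(\bar z_0))$. The resolvent identity therefore gives
$$\operatorname{tr}(R(z)\nabla X)=\frac N2\sum_{z_1\in\{z_0,\bar z_0\}}\frac{g(z)-g(z_1)}{z-z_1}.$$

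Let $z=2+\mathrm i\eta$ with $\eta\ge\eta_0$. Each of the following terms is $O(1/(\eta\eta_0))$ in $L^1$.

- The terms $\Delta^2$ and $\Delta'$. Both are $O(\eta^{-2})$, by Lemma 1 and Cauchy's formula on a circle of radius $\eta/2$.
- The quotients $(\Delta(z)-\Delta(z_1))/(z-z_1)$. For $z_1=\bar z_0$ use Lemma 1. For $z_1=z_0$ average the bound on $\Delta'$ over the segment $[z_0,z]$.
- The term $\operatorname{tr}(R\nabla\chi)$. Almost surely it equals $N^{2/3}v_1^*Rv_1$, where $v_1$ is the top eigenvector of $M$, and $\|R\|\le1/\eta$.

Divide (5) by $Nq$ and integrate as in (4). The listed terms contribute at most a constant times
$$\int_{\eta_0}^\infty\frac{d\eta}{N\eta^{3/2}\eta_0}=2 .$$
The remaining integrals are explicit. Using $dz/q=-dm/m$ and $z=m+1/m$, we find
$$\int_{z_0}^{2+\mathrm i\infty}\frac{m'}q\,dz=\tfrac12\log\big(1-m(z_0)^2\big),\qquad \int_{z_0}^{2+\mathrm i\infty}\frac{m(z)-m(z_1)}{z-z_1}\,\frac{dz}q=\log\big(1-m(z_0)m(z_1)\big).$$
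By (2), $|1-m(z_0)m(z_1)|\asymp N^{-1/3}$ for both values of $z_1$. We conclude that
$$\mathbb E\big[\big(X+\tfrac{\alpha-1}6\log N\big)\,\phi(X,\chi)\big]=\tau^2\,\mathbb E\,\partial_1\phi(X,\chi)+O(1).\tag{6}$$

*Step 2: the joint limit.* Let $Y=(X+\frac{\alpha-1}6\log N)/\tau$. Fix $r\in\mathbb R$ and put $\psi(\theta)=\mathbb Ee^{\mathrm i\theta Y+\mathrm ir\chi}$. Applying (6) to the real and imaginary parts of this exponential gives $\psi'(\theta)=-\theta\psi(\theta)+O(1/\tau)$, locally uniformly in $\theta$. Therefore
$$\psi(\theta)=e^{-\theta^2/2}\,\mathbb Ee^{\mathrm ir\chi}+O(1/\tau).$$
So $(Y,\chi)$ has the limit claimed in the proposition.

*Step 3: the spike.* We have $\ell_0=X+\log|1-Jw^*R(z_0)w|+O(1)$. It remains to show that
$$\log|1-Jw^*R(z_0)w|=-\tfrac\kappa3\log N+O_P(1).\tag{7}$$
By invariance, $w^*R(z_0)w=\sum_jy_j/(z_0-\lambda_j(W))$, where $(y_j)$ is Dirichlet$(1/\alpha,\dots,1/\alpha)$ and independent of the spectrum. Given the spectrum, this sum has mean $g(z_0)$ and variance at most
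$$\alpha N^{-2}\operatorname{tr}|R(z_0)|^2=\alpha N^{-1/3}|\operatorname{Im}g(z_0)|.$$
Lemma 1 and (2) give $g(z_0)=1+O_P(N^{-1/3})$, hence $w^*R(z_0)w=1+O_P(N^{-1/3})$. This proves (7) in case (a), and the upper bound in case (b).

For the lower bound in case (b), keep one term of the imaginary part:
$$N^{1/3}|1-Jw^*R(z_0)w|\ge\frac{J\,Ny_1}{1+N^{4/3}(\lambda_1(W)-2)^2}.$$
The denominator is tight by (A), and $Ny_1$ converges in law to a strictly positive variable. ∎

## 3. The free energy for Gaussian disorder

Using principal logarithms, define
$$\ell(\zeta)=\sum_j\log\big(2+\zeta N^{-2/3}-\lambda_j(M)\big)-\frac N2-\zeta N^{1/3}.$$
Then $\operatorname{Re}\ell(\mathrm i)=\ell_0$ and $\ell'(\zeta)=\sum_j(\zeta-x_j)^{-1}-N^{1/3}$. We first carry Lemma 1 over to the real axis.

**Lemma 3.** *If $t=t_N\to\infty$ and $t=O(\log N)$, then*
$$\ell(t)=\ell_0-\tfrac23t^{3/2}+O_P(\log t),\qquad \ell'(t)=-\sqrt t+O_P(t^{-1}),\qquad \ell''(t)=-\tfrac1{2\sqrt t}+O_P(t^{-2}).$$

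*Proof.* Put $\delta(\zeta)=N^{1/3}(g_M-m)(2+\zeta N^{-2/3})$. By (2), for $|\zeta|=O(\log N)$,
$$\ell'(\zeta)=-\sqrt\zeta+\delta(\zeta)+O(|\zeta|N^{-1/3}).$$
Since $\chi$ is tight, it suffices to work on the event $\Omega=\{\chi<K\}$ for an arbitrary fixed $K>0$.

Lemma 1 and (1) give $\|\delta(\zeta)\|_2\lesssim1/|\operatorname{Im}\zeta|$ for $0\le\operatorname{Re}\zeta\le K$. On $\Omega$, the function $(\zeta-K)\delta(\zeta)$ is bounded and holomorphic on the half-plane $\operatorname{Re}\zeta\ge K$. It is therefore the Poisson integral of its boundary values, and Minkowski's inequality gives
$$\|\mathbf 1_\Omega\,\delta(\zeta)\|_2\lesssim1/|\zeta-K|\qquad(\operatorname{Re}\zeta>K).$$
Taking $\zeta=t$ gives the second claim. Cauchy's formula on $|\zeta-t|=t/2$ gives the third. Integrating $\ell'$ along the path $\mathrm i\to t+\mathrm i\to t$ and taking real parts gives the first. ∎

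**Proposition 4.** $\ 2N(F_N-F(\beta))=-\frac\alpha6\log N-\ell_0+B_+\chi+o_P(\sqrt{\log N})$.

*Proof.* Freeze $M$. Let $G_1,\dots,G_N$ be independent gamma variables with shape $1/\alpha$ and scale $\alpha$. These are the squared moduli of standard real or complex Gaussians. For $t>\chi$, let $p_t$ be the continuous density of
$$S_t=\sum_j\frac{G_j}{t-x_j}-N^{1/3}.$$
This variable has mean $\ell'(t)$ and variance $\alpha|\ell''(t)|$.

Put $n=N/\alpha$ and $\gamma=2+tN^{-2/3}$. Let $v$ be the Gaussian vector with density proportional to $e^{-nv^*(\gamma-M)v}$. Diagonalizing $M$ shows that $|v|^2$ has the law of $1+N^{-1/3}S_t$. Computing the density of $|v|^2$ at $\beta$ in polar coordinates gives
$$N^{1/3}p_t(B)=\frac{n^n}{\Gamma(n)}\det(\gamma-M)^{1/\alpha}\,\beta^{n-1}e^{-n\gamma\beta}\,Z(M).$$
Define
$$f=2NF_N-N\big(2\beta-\log\beta-\tfrac32\big)+\tfrac\alpha6\log N.$$
Since $n^n/\Gamma(n)\asymp\sqrt n\,e^n$ and $N\gamma\beta=2N\beta+tN^{1/3}+tB$, we obtain
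$$f=tB-\ell(t)+\alpha\log p_t(B)+O(1)\qquad\text{uniformly in }t>\chi.\tag{8}$$
The left side does not depend on $t$, so we may choose $t$ freely.

**The case $b<0$.** Take $t=B^2$, and let $\sigma^2$ be the variance of $S_t$. By Lemma 3, $\sigma\asymp t^{-1/4}$ with probability tending to one, and the mean of $S_t$ is $B+o_P(\sigma)$. The variance fractions $c_j=\alpha\sigma^{-2}(t-x_j)^{-2}$ sum to one, and their maximum is $o_P(1)$. By the Lindeberg central limit theorem, the characteristic function of $(S_t-B)/\sigma$ tends to $e^{-\theta^2/2}$ in probability.

Once all $c_j\le\frac14$, Bernoulli's inequality $1+cx\ge(1+x/4)^{4c}$ bounds the modulus of this characteristic function:
$$\prod_j(1+\alpha c_j\theta^2)^{-1/(2\alpha)}\le(1+\alpha\theta^2/4)^{-2/\alpha}.$$
The right side is integrable. Fourier inversion and dominated convergence give $\sigma p_t(B)\to(2\pi)^{-1/2}$ in probability.

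By (8) and Lemma 3, $f=\frac13B^3-\ell_0+O_P(\log\log N)$. The claim follows, because
$$N\big(2\beta-\log\beta-\tfrac32\big)+\tfrac13B^3=\tfrac12N\beta^2+o(1).$$

**The case $b\ge0$.** We must show that $f=\chi B-\ell_0+o_P(\sqrt{\log N})$. Take $t=\log\log N$. By (A) and Lemma 3, with probability tending to one,
$$|x_1|,|x_2|\le t/2,\qquad|\ell(t)-\ell_0|\le t^2,\qquad -t/2\le\ell'(t)\le-2,\qquad|\ell''(t)|\le1 .$$
We work on this event.

*Lower bound.* Write $S_t=G_1/(t-\chi)+S'$. The variable $S'$ has mean in $[-t/2-1,-2]$ and variance at most $2$. By Chebyshev's inequality, $-t<S'<0$ with probability at least $\frac12$. The first summand has the decreasing density
$$k(y)=\mathrm{const}\cdot(t-\chi)^{1/\alpha}y^{1/\alpha-1}e^{-(t-\chi)y/\alpha},\qquad y>0.$$
Hence $p_t(B)\ge\frac12k(B+t)$, and so $\alpha\log p_t(B)\ge-(t-\chi)B-O(t^2)$. By (8),
$$f\ge\chi B-\ell_0-O(t^2).$$

*Upper bound.* We use (8) at the point $s=\chi+(\log N)^{-1/4}<t$. The density of $G_1/(s-x_1)+G_2/(s-x_2)$ is at most $s-x_2$. Indeed, for $\alpha=1$ the second summand is exponential with rate $s-x_2$. For $\alpha=2$, dropping the exponential factors in the convolution gives the bound $\frac12\sqrt{(s-x_1)(s-x_2)}$. Adding independent summands preserves the bound, so $p_s(B)\le2t$.

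Next,
$$\ell'(s)\le\ell'(s)-\ell'(t)=\sum_j\frac{t-s}{(s-x_j)(t-x_j)}\le(t-s)\,\frac{t-\chi}{s-\chi}\,|\ell''(t)|\le4t^2(\log N)^{1/4}.$$
Since $\ell$ is concave on $(\chi,\infty)$, it follows that $\ell(t)-\ell(s)\le8t^3(\log N)^{1/4}$. Finally $sB=\chi B+b(\log N)^{1/4}$. So (8) gives
$$f\le\chi B-\ell_0+O\big(t^3(\log N)^{1/4}\big).$$
Both error terms are $o(\sqrt{\log N})$. ∎

**Proof of the Theorem for Gaussian $W$.** Proposition 4 can be rewritten as
$$\frac{2N(F_N-F(\beta))+\frac{1-2\kappa}6\log N}{\tau}=-\frac{\ell_0+(\frac{\alpha-1}6+\frac\kappa3)\log N}\tau+\sqrt{\tfrac3\alpha}\,b_+\chi+o_P(1).$$
The left side is the variable in the Theorem. By Proposition 2, the right side has the claimed limit. ∎

## 4. Wigner disorder

For a self-adjoint matrix $H$, let $\langle\cdot\rangle$ denote expectation under the Gibbs measure $Z(H)^{-1}e^{\frac{N\beta}\alpha u^*Hu}du$. Write $[U]=\langle|U|^4\rangle^{1/4}$ for the corresponding $L^4$ norm.

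### 4.1 A deterministic bound on the spins

**Lemma 5.** *Let $H$ be self-adjoint, $\beta\ge\frac12$, $\eta>0$ and $z=\lambda_1(H)+\mathrm i\eta$. For every unit vector $e$,*
$$N\big[\,|e^*u|^2\big]\le C\Big(\operatorname{Re}e^*R_H(z)e+N\eta\,|\beta-g_H(z)|\,\big|\operatorname{Im}e^*R_H(z)e\big|\Big),$$
*where $C$ is an absolute constant.*

*Proof.* Let $(v_j)$ be an orthonormal eigenbasis of $H$. Put $y_j=|v_j^*u|^2$ and $d_j=\lambda_1(H)-\lambda_j(H)$.

Fix $j\ge2$ and condition on all $y_k$ with $k\ne1,j$. This fixes $r=y_1+y_j$. With $a=1/\alpha$ and $c=N\beta d_j/\alpha$, the conditional density of $y_j$ is proportional to
$$\big(y(r-y)\big)^{a-1}e^{-cy},\qquad0<y<r .$$
We claim that
$$[y_j]\le[y_1],\qquad Nd_j[y_j]\le C,\qquad\langle y_1^3\rangle=(2\alpha+1)\langle y_jy_1^2\rangle+N\beta d_j\langle y_jy_1^3\rangle.\tag{9}$$

The first claim holds because, for $y<r/2$, the density at $y$ is at least the density at $r-y$.

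For the second, we bound the conditional mean of $(cy_j)^4$. This is trivial if $cr\le1$. If $cr>1$, the normalizing integral is $\gtrsim r^{a-1}c^{-a}$. With the factor $(cy)^4$ inserted, the integral over $(0,r/2)$ is $\lesssim r^{a-1}c^{-a}$, and the integral over $(r/2,r)$ is $\lesssim r^{2a-1}(cr)^4e^{-cr/2}\lesssim r^{a-1}c^{-a}$.

The third claim says that the derivative of $y^a(r-y)^{2+a}e^{-cy}$ integrates to zero over $(0,r)$.

Now multiply the identity in (9) by $d_j/(N(d_j^2+\eta^2))$ and sum over $j\ge2$. Use $d_j\langle y_jy_1^2\rangle\le d_j[y_j][y_1]^2\le C[y_1]^2/N$ and $\sum_{j\ge2}y_j=1-y_1$. This gives
$$\operatorname{Re}g_H(z)\,\langle y_1^3\rangle\le C\,\frac{|\operatorname{Im}g_H(z)|}{N\eta}\,[y_1]^2+\beta\langle y_1^3(1-y_1)\rangle .$$
Let $h=|\beta-g_H(z)|$. The top eigenvalue alone shows that $1/(N\eta)\le|\operatorname{Im}g_H(z)|\le h$. Therefore $\beta[y_1]^4\le h[y_1]^3+Ch^2[y_1]^2$, which implies $[y_1]\lesssim h$. Combining this with the two inequalities in (9), we get for every $j\geq1$
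$$(d_j^2+\eta^2)\,N[y_j]\lesssim d_j+N\eta^2h .$$

Given $(y_j)$, the signs or phases of the $v_j^*u$ are independent and uniform. Khintchine's inequality, followed by the triangle inequality, gives
$$N\big[|e^*u|^2\big]\lesssim N\sum_j|e^*v_j|^2[y_j]\lesssim\sum_j|e^*v_j|^2\,\frac{d_j+N\eta h\cdot\eta}{d_j^2+\eta^2}.$$
This is the stated bound. ∎

### 4.2 Inserting the local law

Put $A_k=1+\sqrt N|w_k|^2$. Since $w$ is a unit vector,
$$\sum_kA_k^2\le4N.\tag{10}$$

**Lemma 6.** *Let $W$, $\beta$, $J$ be as in either part of the Theorem. Fix indices $i,j$, possibly equal. With probability $1-O(N^{-20})$, the following holds for every self-adjoint $T$ supported on $\{i,j\}^2$ with $\|T\|\le N^{-1/3}$. The Gibbs measure of $H=W+T+Jww^*$ satisfies*
$$\big[|u_k|^2\big]\lesssim A_k/N\qquad(k=i,j).$$
*The constants are uniform in $i,j,w$, and over Wigner matrices with given $(C_p)$.*

*Proof.* Let $\eta=N^{-1/2}$, and let $\Pi$ be the orthogonal projection onto $\operatorname{span}(w,e_i,e_j)$. Consider the segment
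$$I=\{z:\operatorname{Im}z=\eta,\ |\operatorname{Re}z-2|\le2\eta\}.$$
On $I$, (2) gives $|1-m|\asymp|\operatorname{Im}m|\asymp N^{-1/4}$. So the error in the local law (B) is $O(N^{-3/8+\varepsilon})$.

Apply (B) to the coordinate vectors and to an orthonormal basis of the range of $\Pi$, at the points of an $N^{-2}$-net of $I$. Both $R$ and $m$ are $N$-Lipschitz on $I$. Hence, with the required probability,
$$\max_{k\le4}|\lambda_k(W)-2|\le\eta,\qquad |g-m|+\|\Pi(R-m)\Pi\|\le N^{-1/3}\ \text{ on }I.\tag{11}$$
The rest of the proof is deterministic.

*Location of $\lambda_1(H)$.* Since $H-W$ has rank at most three, $\lambda_1(H)\ge\lambda_4(W)\ge2-\eta$.

For the upper bound let $\gamma=2+2\eta$, so that $\gamma-W\ge\eta$. For $d\ge\eta$ we have
$$\frac1d\le\frac{d+\eta}{d^2+\eta^2}=(\operatorname{Re}-\operatorname{Im})\frac1{d+\mathrm i\eta}.$$
By (11), (2) and $(\operatorname{Re}-\operatorname{Im})\sqrt{2+\mathrm i}=(\sqrt5-1)^{1/2}>1$, it follows that
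$$\|\Pi R(\gamma)\Pi\|\le(\operatorname{Re}-\operatorname{Im})\,m(\gamma+\mathrm i\eta)+2N^{-1/3}\le1-N^{-1/4}.$$
Now $H-W=\Pi(H-W)\Pi$ has norm at most $1+O(N^{-1/3})$. Therefore $\|R(\gamma)^{1/2}(H-W)R(\gamma)^{1/2}\|<1$, which implies $\gamma-H>0$. We conclude that $z=\lambda_1(H)+\mathrm i\eta$ lies in $I$.

*The resolvent at $z$.* Let $\tilde R=R_{W+T}(z)$. The identity $\tilde R=R+RT\tilde R$ and (11) give $\Pi\tilde R\Pi=m\Pi+O(N^{-1/3})$. In particular $|1-Jw^*\tilde Rw|\ge J|\operatorname{Im}w^*\tilde Rw|\gtrsim JN^{-1/4}$. For $k=i,j$, the rank-one perturbation formula gives
$$e_k^*R_He_k=e_k^*\tilde Re_k+\frac{J\,(e_k^*\tilde Rw)(w^*\tilde Re_k)}{1-Jw^*\tilde Rw}=1+O\Big(N^{-1/4}+N^{1/4}\big(|w_k|+N^{-1/3}\big)^2\Big).$$
Thus $e_k^*R_He_k=1+O(N^{-1/4}A_k)$. By (1) and (11), $N\eta|\beta-g_H(z)|\lesssim N^{1/4}$. Lemma 5 now gives the result. ∎

### 4.3 Replacing the entries

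**Proposition 7.** *Fix $\theta\in\mathbb R$ and let $\Psi(W)=\exp(2\mathrm i\theta NF_N/\tau)$. Let $W$ be a Wigner matrix and $W^G$ the Gaussian ensemble. In both cases (a) and (b),*
$$\mathbb E\Psi(W)-\mathbb E\Psi(W^G)=O(1/\tau).$$

*Proof.* Take $W$ and $W^G$ independent, and replace the real coordinates of $W$ by those of $W^G$ one at a time. All intermediate matrices are Wigner matrices with common moment bounds.

Consider one step, at position $(i,j)$. The matrices before and after this step have the form $W_0+\xi Q/\sqrt N$. Here $Q$ is deterministic, supported on $\{i,j\}^2$ and of norm one, and $W_0$ is independent of both choices of $\xi$. Let $k=4$ if $i\ne j$, and $k=2$ if $i=j$. The two choices of $\xi$ have the same moments of order less than $k$.

Put $\psi(s)=\Psi(W_0+sQ/\sqrt N)$. By Taylor's formula at $0$, it suffices to bound
$$\mathbb E\Big[|\xi|^k\sup_{s\text{ between }0\text{ and }\xi}|\psi^{(k)}(s)|\Big]\tag{12}$$
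for each of the two choices of $\xi$.

The derivatives of $\log Z$ in $s$ are the Gibbs cumulants of $U=\frac\beta\alpha\sqrt N\,u^*Qu$. For $l\le4$, the $l$-th cumulant is $O([U]^l)$. Since $2NF_N=\alpha\log Z$, the chain rule and the Cauchy–Schwarz inequality give
$$|\psi^{(k)}(s)|\lesssim\tau^{-1}[U]^k,\qquad[U]^2\lesssim N\big[|u_i|^2\big]\big[|u_j|^2\big].$$

Apply Lemma 6 to the Wigner matrix $W_0+\xi Q/\sqrt N$, with $T=(s-\xi)Q/\sqrt N$. If the event of that lemma holds and $|\xi|\le N^{1/6}$, then $[U]^2\lesssim A_iA_j/N$ for all $s$ between $0$ and $\xi$.

The complementary event has probability $O(N^{-20})$. Since always $|U|\lesssim\sqrt N$, its contribution to (12) is $O(N^{-8})$ by the Cauchy–Schwarz inequality. So (12) is $\lesssim\tau^{-1}(A_iA_j/N)^{k/2}$.

Summing over all steps and using (10),
$$|\mathbb E\Psi(W)-\mathbb E\Psi(W^G)|\lesssim\frac1\tau\Big(\sum_{i,j}\frac{A_i^2A_j^2}{N^2}+\sum_i\frac{A_i^2}N\Big)\lesssim\frac1\tau .\qquad∎$$

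**Proof of the Theorem.** The variable in the Theorem equals $2NF_N/\tau$ plus a deterministic shift. By Proposition 7, its characteristic function has the same limit for $W$ as for $W^G$. The Gaussian case was proved in §3, so Lévy's continuity theorem gives (a) and (b). ∎
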